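\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Absolute mismatch in several parameters from coarse measurements of desynchronization bursts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show how to recover the mismatch of nearly identical, all-to-all coupled chaotic maps, with its size and sign and in several parameters at once, using a sensor too coarse to resolve it. If the mismatch in $d$ parameters is at most $\eps$ and the sensor errors are at most $\rho$, then $d$ suitable desynchronization bursts determine it with error $O(\rho\eps)$, for fixed $\rho$ and arbitrarily small $\eps$. With Gaussian noise we derive the distribution of the bursts and an estimator whose statistical error has the optimal order. The results are proved for the full nonlinear network. We give a condition on the isolated map for suitable bursts to exist, and verify it for both parameters of a circle map.
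\end{abstract}

\maketitle

Small differences between coupled chaotic oscillators can have large effects. When the synchronized attractor contains a transversally unstable periodic orbit, a tiny parameter mismatch produces occasional {\it desynchronization bursts} \cite{ashwin,venka}, whose spatial pattern reflects that of the mismatch \cite{roh}. Bagaipo and Restrepo \cite{br} proposed to use this as a measuring device. Using a linearized argument and simulations of circle maps, they recovered the mismatch in one parameter up to an unknown factor of unknown sign. They treated noise and nonlinearity as an error assumed to have zero mean, and left open the case of comparable mismatch in several parameters.

Later work on nearly identical networks has concentrated on predicting the synchronization error \cite{sun} and the couplings at which bursts occur \cite{tirabassi}. Estimation methods that synchronize a model to the data (see Ref.~\cite{parlitz}, and Ref.~\cite{wang} for a recent comparison) work with the small difference between the two, which a systematic sensor error can mask. Closer to our approach are Hung's finding that a few stretches of a chaotic time series can be extremely sensitive to a parameter \cite{hung}, and the failure of shadowing for orbits that pass between regions with different numbers of unstable directions \cite{dawson}. We know of no earlier error bound for mismatch estimated from bursts.

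In this paper we determine the mismatch itself, in all the parameters, and bound the error. The method uses the common trajectory before a burst, which even a coarse sensor can follow. We keep those bursts for which it follows a prescribed orbit, or {\it route}, that first damps deviations from synchrony and then amplifies them. The route fixes the size and sign of the amplification, and also the combination of parameters that is amplified. An explicit change of coordinates removes the nonlinear distortion, and $d$ routes give $d$ linear equations for the mismatch $M$. If $\eps$ bounds both the mismatch and the noise intensity $\sigma$, and $\rho$ bounds the sensor errors, then $n$ bursts per route give, with high probability,
\[
|\hat M-M|\le C\left(\rho\,\eps\sqrt{\log(1/\rho)}+\frac{\sigma}{\sqrt n}\right).
\]
The sensor errors may be systematic, and $\rho$ need not decrease with $\eps$. Up to the logarithm, both terms have matching lower bounds for the data that the method uses.

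These gains have a cost. Unlike Ref.~\cite{br}, we use a model of the units, although its parameters need only be correct to order $\sqrt\eps$, and we need the bound $\eps$. We also discard the bursts that do not follow the chosen routes, which lengthens the wait.

In Sec.~I we introduce the model and define routes. In Sec.~II we treat the noiseless case, give a condition for enough routes to exist, and check it for the circle map. In Sec.~III we include noise. In Sec.~IV we discuss the results.

\section{Background}

We consider the network of Ref.~\cite{br}, with $N\ge2$ one-dimensional units on the line or the circle,
\begin{equation}\label{eq:model}
X^i_{k+1}=F(X^i_k,\mu_i)-gZ\Big(\sum_{j=1}^N G_{ij}H(X^j_k)\Big)+\xi^i_k .
\end{equation}
The coupling is all to all: $G_{ii}=N-1$, and $G_{ij}=-1$ for $i\ne j$. The functions $F,H,Z$ are $C^3$, and $Z(0)=0$. The $\xi^i_k$ are independent centered Gaussian variables of variance $\sigma^2\ge0$. The parameters $\mu_i\in\mathbb R^d$ are measured from a known nominal value and have mean $\bar\mu$. The {\it mismatch} is the $N\times d$ matrix $M$ with rows $\mu_i-\bar\mu$. We assume that, for a known $\eps$,
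\begin{equation}\label{eq:sizes}
|M|\le\eps,\qquad \sigma\le\eps,\qquad|\bar\mu|\le\sqrt\eps .
\end{equation}

Let $\mathbf 1=(1,\dots,1)$ and let $P$ be the orthogonal projection onto $\mathbf 1^\perp$. We split a vector as $x=s\mathbf 1+\delta$, with $\delta=Px$, and put $|x|=\max(|s|,\|\delta\|_2)$. The sensor returns readings with $|\hat X_k-X_k|\le\rho$. Subject to this bound, its errors may depend in any way on the present and past states.

Write $f=F(\cdot,0)$ and $b=\partial_\mu F(\cdot,0)$. For identical nominal units, every orbit of $f$ is a synchronous solution. An infinitesimal transverse perturbation of it is multiplied at each step by \cite{pecora}
\[
a=f'-\alpha H',\qquad \alpha=gNZ'(0).
\]
The product of $f'$ around a cycle is its {\it multiplier}, and the cycle is repelling if this exceeds one in modulus. The cycle is transversally stable or unstable if the product of $a$ has modulus below or above one, respectively.

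A {\it route} is a bounded orbit $(y_k)_{k\in\mathbb Z}$ of $f$ such that, with $a_k=a(y_k)$, there are constants $C_0$ and $\lambda_0<1$ for which, whenever $j\le k$,
\begin{equation}\label{eq:route}
\Big|\prod_{i=j}^{k-1}f'(y_i)\Big|^{-1}\le C_0\lambda_0^{k-j},\qquad
\Big|\prod_{i=j}^{k-1}a_i\Big|\le C_0\lambda_0^{k-j}\ \ (k\le0),\qquad
\Big|\prod_{i=j}^{k-1}a_i\Big|^{-1}\le C_0\lambda_0^{k-j}\ \ (j\ge0).
\end{equation}
The main example connects two repelling cycles. It tends to a transversally stable cycle as $k\to-\infty$, lands on a transversally unstable one, avoids the critical points of $f$, and has $a_k\neq0$ for $k\ge0$. We define the gain $\Gamma_k$, the weights $w_k$ and the {\it sensitivity vector} $u\in\mathbb R^d$ of a route by
\begin{equation}\label{eq:u}
\Gamma_k=\prod_{j=0}^{k-1}a_j,\qquad
w_k=\begin{cases}\prod_{j=k+1}^{-1}a_j,&k<0,\\ 1/\Gamma_{k+1},&k\ge0,\end{cases}
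\qquad u=\sum_{k\in\mathbb Z}w_k\,b(y_k).
\end{equation}
The weights decay exponentially in both directions, and $w_{-1}=1$.

Fix $\lambda\in(\lambda_0,1)$ and small constants $R\gg r\gg h_0$, chosen in this order. We take $\rho\le r/4$ sufficiently small, and an amplitude $h\le h_0$. Positive constants $C,c$ depend only on the network and the routes. All statements hold for $\eps$ small enough in terms of the other fixed quantities. We write $\ell=\log(1/\eps)$. The letter $\beta$ denotes a positive exponent, which we decrease when necessary to absorb powers of $\ell$ and of $1/h$.

Let $K$ be the least integer with $\lambda^K\le\eps^2$, and $L$ the greatest with $\eps|\Gamma_L|\le h$. Since the $a_k$ are bounded and $\Gamma_k$ grows exponentially,
\begin{equation}\label{eq:KL}
K,L=O(\ell),\qquad \lambda^L=O(\eps^\beta),\qquad ch/\eps\le|\Gamma_L|\le h/\eps .
\end{equation}
Label the times in an observation {\it window} by $-2K\le k\le L$, and set $x_k=X_k-y_k\mathbf 1$ and $\hat x_k=\hat X_k-y_k\mathbf 1$. We record a {\it burst along the route} if $|\hat x_k|\le R$ throughout the window and $|\hat x_k|\le r$ at both ends. This test uses only the readings. When it is passed, $|x_k|\le2R$ throughout, and both ends lie in $U=\{|x|<2r\}$. We call $x_L$ the {\it exit state}.

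Near the route, Eq.~(\ref{eq:model}) becomes
\begin{equation}\label{eq:local}
x_{k+1}=T_k(x_k)+e_k(x_k)+\xi_k ,
\end{equation}
where $T_k$ describes identical nominal units and $e_k^i(x)=F(y_k+x^i,\mu_i)-f(y_k+x^i)$. We have $T_k(0)=0$, and $D_k=DT_k(0)$ multiplies $s$ by $f'(y_k)$ and $\delta$ by $a_k$. Because $T_k$ preserves the line $\delta=0$,
\begin{equation}\label{eq:A}
PT_k(x)=A_k(x)\delta,\qquad A_k(0)=a_kI,
\end{equation}
with matrices $A_k$ uniformly bounded in $C^2$. Adding and subtracting $F(y_k+x^i,\bar\mu)$ gives
\begin{equation}\label{eq:e}
\|e_k\|_{C^2}\le C\sqrt\eps,\qquad
Pe_k(x)=Mb(y_k)+O\big(\sqrt\eps\,|\delta|+\eps|x|+\eps^{3/2}\big).
\end{equation}

\section{Absolute mismatch without noise}

We first relate the exit state to $Mu$. For use in Sec.~III, the three lemmas allow any noise sequence with $|\xi_k|\le\eps\ell$. The first is a boundary value problem with one jump, in the manner of Shilnikov and Lin \cite{shilnikov,lin}. In that language $Mu$ is a Melnikov sum.

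\begin{lemma}\label{lem:bvp}
Let $k_0$ be $-2K$ or $1-2K$. Prescribe the noise, $\delta_{k_0}=O(r)$ and $x_L\in U$, and omit the transverse part of Eq.~(\ref{eq:local}) at $k=-1$. Exactly one path with $|x_k|\le2R$ for $k_0\le k\le L$ satisfies the remaining equations. It obeys
\begin{equation}\label{eq:size}
|x_k|\le C\big(\lambda^{k-k_0}|\delta_{k_0}|+\lambda^{L-k}|x_L|+\sqrt\eps\big)\le R/2 .
\end{equation}
Two such paths with the same $\delta_{k_0}$ differ by
\begin{equation}\label{eq:diff}
|\Delta x_k|\le C\Big(\lambda^{L-k}|\Delta x_L|+\sum_j\lambda^{|k-j|}|\Delta\xi_j|\Big).
\end{equation}
Changing the parameters within the range (\ref{eq:sizes}) adds at most $C\sqrt\eps$ to this bound.
\end{lemma}

\begin{proof}
Write the equations as $x_{k+1}-D_kx_k=\nu_k(x_k)$. Then $\nu_k(0)=O(\sqrt\eps)$, and $\nu_k$ has Lipschitz constant $O(R)$ on $|x|\le2R$. For a given right side, solve for $s$ backward from $L$ to $k_0$, for $\delta$ backward from $L$ to $0$, and for $\delta$ forward from $k_0$ to $-1$. By (\ref{eq:route}), the solution at time $k$ is bounded by
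\[
C\Big(\lambda_0^{k-k_0}|\delta_{k_0}|+\lambda_0^{L-k}|x_L|+\sum_j\lambda_0^{|k-j|}|\nu_j|\Big).
\]
Substituting $\nu_j=\nu_j(x_j)$ defines a map on paths, which preserves the ball of radius $2R$ when $R$ and $r/R$ are small. Take any positive weights with $m_j\le\lambda^{-|k-j|}m_k$. In the norm $\max_k|x_k|/m_k$ this map has Lipschitz constant at most $CR\sum_{j\in\mathbb Z}(\lambda_0/\lambda)^{|j|}\le1/2$. Constant weights give existence and uniqueness. The expressions in parentheses in (\ref{eq:size}) and (\ref{eq:diff}) are also admissible weights, which gives these bounds. A change of parameters alters each $\nu_j$ by $O(\sqrt\eps)$.
\end{proof}

To remove the nonlinear distortion, we run the nominal network backward, as in Koenigs' linearization. For $x\in U$ let $z_L=x$ and $z_k=T_k^{-1}(z_{k+1})$ for $0\le k<L$, using the inverse near the origin. Define
\begin{equation}\label{eq:YJ}
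Y(x)=\Gamma_L\,Pz_0,\qquad J(x)=\prod_{k=0}^{L-1}\frac{|\det D_k|}{|\det DT_k(z_k)|}.
\end{equation}
Both functions are computed from the nominal model alone.

\begin{lemma}\label{lem:Y}
On $U$ we have $Y(x)=\Pi(x)\delta$, where $\Pi(0)=I$ and $\|\Pi\|_{C^2}\le C$. Also $J(0)=1$ and $\|\log J\|_{C^1}\le C$. In particular, $x\mapsto(s,Y)$ is a change of coordinates whose derivative is $I+O(r)$, uniformly in $L$.
\end{lemma}

\begin{proof}
The previous argument, restricted to $0\le k\le L$, shows that $z_k$ exists and that $|z_k|\le C\lambda^{L-k}|x|$. Applied to the linearized equations, it bounds the product $DT_k(z_k)^{-1}\cdots DT_{j-1}(z_{j-1})^{-1}$ by $C\lambda^{j-k}$. The chain rule then gives $|Dz_k|\le C\lambda^{L-k}$ and
$|D^2z_k|\le C\sum_{j=k}^L\lambda^{j-k}\lambda^{2(L-j)}\le C\lambda^{L-k}$.
By Eq.~(\ref{eq:A}),
\[
\Pi=\big[a_0A_0(z_0)^{-1}\big]\cdots\big[a_{L-1}A_{L-1}(z_{L-1})^{-1}\big].
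\]
The factor with index $k$ equals $I$ at $x=0$ and differs from $I$ by $O(\lambda^{L-k})$ in $C^2$. These differences are summable, so the product is bounded in $C^2$. Likewise, the $k$th term of $\log J$ is $O(\lambda^{L-k})$ in $C^1$.
\end{proof}

\begin{lemma}\label{lem:id}
For a path of Lemma~\ref{lem:bvp}, let $P\xi_{-1}$ take the value that satisfies the omitted equation. Then
\begin{equation}\label{eq:id}
\frac{Y(x_L)}{\Gamma_L}=Mu+\sum_{k=-K}^{L-1}w_kP\xi_k+O(\eps^{1+\beta}).
\end{equation}
Conversely, prescribe all the noise and $|\delta_{-2K}|\le2r$. If a point $x^*$ with $|x^*|\le3r/2$ satisfies (\ref{eq:id}) with zero remainder, then the full Eq.~(\ref{eq:local}) has a solution obeying (\ref{eq:size}) with $x_L=x^*+O(\eps^\beta)$.
\end{lemma}

\begin{proof}
By Eqs.~(\ref{eq:A}) and (\ref{eq:e}), $\delta_{k+1}=\tilde A_k\delta_k+\Phi_k$, where
\[
\tilde A_k=A_k(x_k)+O(\sqrt\eps),\qquad \Phi_k=Mb(y_k)+P\xi_k+O(\eps|x_k|+\eps^{3/2}).
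\]
We compute $\delta_0$ in two ways. For $-K\le k\le0$, the bound (\ref{eq:size}) gives $x_k=O(\eps^\beta)$. Hence $\tilde A_{-1}\cdots\tilde A_{k+1}$ is $O(\lambda^{|k|})$ and equals $w_k+O(\eps^\beta)$, with no error for $k=-1$. The contribution of $\delta_{-K}$ is $O(\lambda^K)=O(\eps^2)$, so
\begin{equation}\label{eq:fwd}
\delta_0=\sum_{k=-K}^{-1}w_k\,[Mb(y_k)+P\xi_k]+O(\eps^{1+\beta}).
\end{equation}
Iterating backward from $L$ gives instead
\[
\delta_0=\tilde A_0^{-1}\cdots\tilde A_{L-1}^{-1}\delta_L-\sum_{k=0}^{L-1}\tilde A_0^{-1}\cdots\tilde A_k^{-1}\Phi_k .
\]
The comparison in Lemma~\ref{lem:bvp}, on $0\le k\le L$, gives $x_k=z_k+O(\sqrt\eps)$. The first term is therefore $[Y(x_L)+O(L\sqrt\eps)]/\Gamma_L$. In the sum,
$\tilde A_0^{-1}\cdots\tilde A_k^{-1}=w_k[I+O(\lambda^{L-k}+L\sqrt\eps)]$ and $|w_k|\le C\lambda^k$. Replacing each summand by $w_k[Mb(y_k)+P\xi_k]$ thus makes a total error $O(\eps\ell L(\lambda^L+\sqrt\eps))$. By (\ref{eq:KL}), both errors are $O(\eps^{1+\beta})$, and so are the tails of the series for $Mu$. Comparison with (\ref{eq:fwd}) proves (\ref{eq:id}).

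For the converse, fix $s_L=s^*$ and vary $Y(x_L)$. The difference between the required and the prescribed $P\xi_{-1}$, multiplied by $\Gamma_L$, is continuous by (\ref{eq:diff}) and equals $Y(x_L)-Y(x^*)+O(\eps^\beta)$. By Brouwer's theorem it vanishes at a point within $O(\eps^\beta)$ of $Y(x^*)$.
\end{proof}

\begin{theorem}\label{th:det}
Let $\sigma=0$ and $h=h_0$. Take $d$ routes with linearly independent sensitivity vectors, and one burst along each. Define $\hat M$ by the $d$ equations $\hat Mu=Y(\hat x_L)/\Gamma_L$, one for each route. Then
\[
|\hat M-M|\le C\rho\eps .
\]
If the windows are separate runs, no estimator based on their readings can guarantee an error of smaller order.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Y}, $|Y(\hat x_L)-Y(x_L)|\le C\rho$. Equations (\ref{eq:id}) and (\ref{eq:KL}) give $|(\hat M-M)u|\le C\rho\eps$ for each route, and the vectors $u$ form a basis.

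Now let $|M|\le\eps/2$ and let the readings be exact. Take any mismatch $M'$ with $|M'-M|\le c\rho\eps$. For each route, the point $x^*$ with $s^*=s_L$ and $Y(x^*)=\Gamma_LM'u$ lies within $Cc\rho+O(\eps^\beta)$ of $x_L$. Lemma~\ref{lem:id} gives a path for $M'$ with the same $\delta_{-2K}$ that ends within $O(\eps^\beta)$ of $x^*$. By Lemma~\ref{lem:bvp}, for small $c$ it stays within $\rho$ of the original path. The same readings are therefore admissible for $M'$.
\end{proof}

The independence assumption can fail. If $\gamma\cdot b=\phi\circ f-a\phi$ for a vector $\gamma\neq0$ and a bounded function $\phi$, then $w_ka_k=w_{k-1}$ makes the series for $\gamma\cdot u$ telescope to zero on every route. We next show that independent routes exist, apart from exceptional couplings, when the parameters can be told apart by their effect on multipliers.

For repelling cycles $o$ and $o'$, write $o\leadsto o'$ if some nonperiodic orbit avoids the critical points, tends to $o$ as $k\to-\infty$, and lands on $o'$.

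\begin{theorem}\label{th:span}
Let $f$, $b$ and $H$ be real analytic. Suppose that $q\leadsto p$, and that $q$ is transversally stable and $p$ transversally unstable for $\alpha$ in a bounded interval $\mathcal I$. Let $\mathcal O$ consist of $q$ and the cycles $o$ with $q\leadsto o\leadsto p$. Suppose that the gradients with respect to $\mu$ of the multipliers of the cycles in $\mathcal O$ span $\mathbb R^d$. Then, for all but finitely many $\alpha\in\mathcal I$, there are $d$ routes from $q$ to $p$ with independent sensitivity vectors.
\end{theorem}

\begin{proof}
We continue $u$ analytically to $\alpha=0$. Let $S$ be the set of points whose orbits land on $p$ without meeting a critical point. For $y\in S$, put
\[
u^+(y;\alpha)=\sum_{k\ge0}\frac{b(f^ky)}{a(y)\,a(fy)\cdots a(f^ky)} .
\]
The tail is a geometric series, so $u^+$ is rational in $\alpha$. Since $p$ is repelling, it is regular at $\alpha=0$. It satisfies $u^+(fy)=a(y)u^+(y)-b(y)$.

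Let $q$ have period $m$, let $y_q$ be one of its points, and let $\psi$ be the inverse branch of $f^m$ that fixes $y_q$. Choose a small complex disk $\mathcal D$ around $y_q$ with $\psi(\overline{\mathcal D})\subset\mathcal D$. For $y\in\mathcal D$, let $u^-(y;\alpha)$ be the part $k<0$ of the series (\ref{eq:u}) along the backward orbit of $y$ defined by $\psi$. Separating its first $m$ terms, whose sum we call $\tilde b_\alpha$, we get
\[
u^-=\tilde b_\alpha+\mathcal L_\alpha u^-,\qquad
(\mathcal L_\alpha v)(y)=v(\psi y)\prod_{j=0}^{m-1}a(f^j\psi y).
\]
Both $\tilde b_\alpha$ and $\mathcal L_\alpha$ are polynomials in $\alpha$. The operator $\mathcal L_\alpha$ is compact on the square integrable holomorphic functions on $\mathcal D$, because $\psi(\overline{\mathcal D})\subset\mathcal D$. Since $\psi^j\to y_q$ uniformly, its spectral radius is at most the modulus of the product of $a$ around $q$, which is below one for $\alpha\in\mathcal I$.

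The analytic Fredholm theorem \cite{reed} states that, for a holomorphic family of compact operators on a connected domain, $(1-\mathcal L_\alpha)^{-1}$ is meromorphic provided it exists at one point. Hence $u(y;\alpha)=u^-+u^+$ is meromorphic on $\mathbb C$ for each $y\in S\cap\mathcal D$. For all but finitely many $\alpha\in\mathcal I$, it is the sensitivity vector of a route with $y_0=y$.

If the determinant of some $d$ of these vectors is not identically zero, it has finitely many zeros in $\mathcal I$ and we are done. Otherwise, linear algebra over the field of meromorphic functions gives a nonzero vector $\gamma(\alpha)$ with $\gamma\cdot u(y;\alpha)\equiv0$ for all $y\in S\cap\mathcal D$. Multiplying by a power of $\alpha$, we may assume that $\gamma_0=\gamma(0)$ is finite and nonzero. On $S$, the function $\phi=-\gamma_0\cdot u^+(\cdot\,;0)$ satisfies
\begin{equation}\label{eq:tce}
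\phi\circ f=f'\phi+\gamma_0\cdot b .
\end{equation}
This is the twisted cohomological equation of deformation theory (e.g., Ref.~\cite{baladi}).

Call a point regular if $\phi$ agrees, on the nearby points of $S$, with a holomorphic function. On $S\cap\mathcal D$, $\phi$ equals the constant term of the Laurent series of $\gamma\cdot u^-$ at $\alpha=0$, which is holomorphic in $y$. So the real points of $\mathcal D$ are regular. If $y$ is regular and $f'(y)\ne0$, then $f(y)$ is regular by (\ref{eq:tce}), since the local inverse of $f$ maps $S$ into $S$. Following the connections from $q$, we see that every point of every cycle $o\in\mathcal O$ is regular.

Because $o\leadsto p$, the set $S$ accumulates at each point of $o$. Equation (\ref{eq:tce}) therefore holds for the holomorphic extensions. Differentiating it, dividing by $f'$ and summing around the cycle gives
\[
\sum_{y\in o}\frac{f''(y)\phi(y)+\gamma_0\cdot b'(y)}{f'(y)}=\sum_{y\in o}[\phi'(fy)-\phi'(y)]=0 .
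\]
On $o$, Eq.~(\ref{eq:tce}) has a unique solution, namely the derivative of the points of the cycle in the parameter direction $\gamma_0$. The left side is thus the logarithmic derivative of the multiplier in that direction. So $\gamma_0$ annihilates all the gradients, which is a contradiction.
\end{proof}

As an example we take the circle map of Ref.~\cite{br},
\[
f(\theta)=\theta+\omega+\kappa\sin2\pi\theta \pmod 1,\qquad \omega=\frac{\sqrt5-1}{2},\qquad\kappa=\frac1{\sqrt3},
\]
with $H(\theta)=\theta$ and $Z(x)=\sin2\pi x$, so that $\alpha=2\pi gN$. We allow mismatch in both $\omega$ and $\kappa$.

\begin{proposition}\label{prop:circle}
For every $N\geq 2$ and all but finitely many $\alpha\in[0.7,1.2]$, this network has two routes with independent sensitivity vectors.
\end{proposition}

\begin{proof}
Put $\Omega=1-\omega$ and work with $f(\theta)=\theta-\Omega+\kappa\sin2\pi\theta$, which is concave on $(0,1/2)$. The decimal bounds below are direct evaluations of elementary functions. There is a fixed point $p\in(0.38,0.39)$ with multiplier $\Lambda_1=1-2\pi\sqrt{\kappa^2-\Omega^2}<-1.7$. It is transversally unstable for $\alpha>0$.

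For a two-cycle $q=\{\theta_1<\theta_2\}$ in $(0,1/2)$, let $t=\pi(\theta_2-\theta_1)$ and $v=t\cot t$. Adding and subtracting the equations $\kappa\sin2\pi\theta_{1,2}=\Omega\pm t/\pi$ leads to
\begin{equation}\label{eq:two}
\kappa^2-\Omega^2=\Omega^2\tan^2t+\frac{t^2}{\pi^2\sin^2t},\qquad
f'(\theta_{1,2})=1-2v\pm2\pi\Omega\tan t .
\end{equation}
The right side of the first equation increases with $t$. There is thus exactly one such cycle, with $0.61<t<0.62$. It has $0.93<f'(\theta_1)<0.98$ and $-2.46<f'(\theta_2)<-2.41$. So $q$ is repelling, and $|f'(\theta_1)-\alpha|\,|f'(\theta_2)-\alpha|<0.99$ for $0.7\le\alpha\le1.2$.

By (\ref{eq:two}), its multiplier $\Lambda_2$ satisfies
\[
\Lambda_2+(1-\Lambda_1)^2=1-4v+8v^2+4t^2 .
\]
In our range $0<16v-4<10$ and $|dv/dt|<0.44$, so the derivative of the right side exceeds $4.88-4.4>0$. Along a level curve of $\Lambda_1$, Eq.~(\ref{eq:two}) gives $dt/d\Omega<0$, and hence $d\Lambda_2/d\Omega\neq0$. The gradients of $\Lambda_1$ and $\Lambda_2$ are therefore independent.

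It remains to find the connections. The critical point $\theta_c\in(0.294,0.295)$ has $f(\theta_c)\in(0.467,0.468)$, $f^2(\theta_c)\in(0.201,0.204)$ and $f^3(\theta_c)<0.38<p$. So $p$ has a preimage $p_1\in(f^2(\theta_c),\theta_c)$, and $p_1$ has a preimage $p_2\in(\theta_c,f(\theta_c))$. The decreasing inverse branch maps the last interval into itself. Its orbits tend to a fixed point or a two-cycle, and so to $p$, because $\theta_1<\theta_c$. Hence $p\leadsto p$.

Next, $0.42<f(0.23)<0.43$ and $f(0.43)>0.23$. These give $p_1<0.23$ and $p_2>0.43$, so $p_2$ has a preimage $p_3\in(0.23,\theta_c)$. On $[0.23,0.27]$ we have $f'>0.54$ and $|f'\circ f|>2.1$, so $|(f^2)'|>1.1$. Also $f^2(0.27)<0.23$ and $f^2(0.23)>0.30$. An inverse branch of $f^2$ is thus a contraction of $[0.23,0.30]$, and its iterates carry $p_3$ to $\theta_1$. Hence $q\leadsto p$, and Theorem~\ref{th:span} applies.
\end{proof}

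This interval of couplings overlaps the bubbling range $0.9<\alpha<2.1$ reported in Ref.~\cite{br}.

\section{Absolute mismatch with noise}

The noise term in Eq.~(\ref{eq:id}) has mean zero before we select the bursts, but it need not have mean zero afterward. A burst along a route is a rare event. Transverse deviations act back on the common trajectory, and chaos amplifies this action, so the noise helps to decide which windows are kept. We now compute the effect of this selection.

We divide the observation into disjoint windows, assigned to the routes in advance. The network may run without interruption, or be restarted between windows. For a given window, the {\it past} includes all states and readings up to time $-2K$. Let $E$ be the event that $|\hat x_{-2K}|\le r$, that $|x_k|\le2R$ throughout, and that $x_L\in U$. Every recorded burst is an occurrence of $E$.

\begin{theorem}\label{th:law}
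Fix $B>0$ and let $\eps/\ell^2\le\sigma\le\eps$. For every past with $\Pr(E\,|\,\mathrm{past})\ge\eps^B$, the distribution of $x_L$ given the past and $E$ is within $O(\eps^\beta)$, in total variation, of the density
\begin{equation}\label{eq:Q}
Q(x)\propto J(x)\exp\Big(-\frac{|Y(x)-\Gamma_LMu|^2}{2\tau^2}\Big),\quad x\in U,\qquad
\tau^2=\sigma^2\Gamma_L^2\sum_{k=-K}^{L-1}w_k^2 .
\end{equation}
\end{theorem}

\begin{proof}
Call a quantity negligible if it is smaller than every power of $\eps$. The probability that some $|\xi_k|$ in the window exceeds $\sigma\ell$ is negligible.

The mean and transverse parts of each $\xi_k$ are independent. Condition on $P\xi_{-2K}$ and on $\xi_k$ for $-2K<k<-K$, all of size at most $\sigma\ell$. With $k_0=1-2K$, the vector $\delta_{k_0}=O(r)$ is then fixed, while $t=s_{k_0}$ has a Gaussian density $\varphi_0$ of variance $\sigma^2/N$. Let $\zeta=P\xi_{-1}$, with Gaussian density $\varphi_1$, and let $\Xi$ denote the remaining noise variables.

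Fix $\Xi$ with entries of size at most $\sigma\ell$. By Lemma~\ref{lem:bvp}, the map $(t,\zeta)\mapsto x=x_L$ is a bijection from the set where $E$ holds onto $U$. Since $s_0$ does not depend on $\zeta$, and $\partial\delta_0/\partial\zeta=I$, the density of $x$ on $E$ is
\begin{equation}\label{eq:dens}
\varphi_0(t)\,\varphi_1(\zeta)\,\Big|\frac{\partial s_0}{\partial t}\Big|^{-1}\prod_{k=0}^{L-1}|\det D(T_k+e_k)(x_k)|^{-1}.
\end{equation}
We examine how each factor depends on $(x,\Xi)$. Since $x_k=z_k+O(\sqrt\eps)$, the last product is a constant times $J(x)[1+O(L\sqrt\eps)]$.

For the third factor, write $\partial x_k/\partial t=(\partial s_k/\partial t)(\mathbf 1+v_k)$, with $v_k$ transverse and $v_{k_0}=0$. The slopes obey
\[
v_{k+1}=\frac{a_k}{f'(y_k)}\,v_k+\Theta_k(x_k,v_k).
\]
For $|v|\le1$, the function $\Theta_k$ is $O(R)$, with Lipschitz constants $O(R)$ in $v$ and $O(1)$ in $x$. By (\ref{eq:route}), products of $a_k/f'(y_k)$ over negative times decay exponentially. Hence $v_k=O(R)$ for $k\le0$, and two paths satisfy $\max_{k\le0}|\Delta v_k|\le C\max_{k\le0}|\Delta x_k|$. By (\ref{eq:diff}), the last maximum is $O(\eps^\beta)$ as $(x,\Xi)$ varies. Now $\partial s_0/\partial t$ is a product of $2K-1$ terms $f'(y_k)+O(R)$, each bounded away from zero and Lipschitz in $(x_k,v_k)$. It is therefore constant up to a factor $1+O(\eps^\beta)$.

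The variables $\Xi$ act only from time $-K$ on. So (\ref{eq:diff}) shows that $t$ is constant up to $O(\lambda^K)=O(\eps^2)$. Lemma~\ref{lem:id} gives
\[
\zeta=Y(x)/\Gamma_L-Mu-\sum_{-K\le k<L,\ k\ne-1}w_kP\xi_k+O(\eps^{1+\beta}).
\]
The errors in $t$ and $\zeta$ are both $O(\sigma\eps^\beta)$. Within $\sigma\ell$ of its mean, a shift of this size multiplies $\varphi_0$ or $\varphi_1$ by $1+O(\ell\eps^\beta)$. Farther out, the shifted and unshifted values are both negligible. They remain so in (\ref{eq:dens}), where every factor is bounded by a power of $1/\eps$.

We now average over $\Xi$. Up to a negligible error, this convolves $\varphi_1$ with the Gaussian distributions of the other terms $w_kP\xi_k$. The measure of $x_L$ on $E$ is therefore a constant times $Q(x)[1+O(\eps^\beta)]\,dx$, plus a signed measure of negligible total variation. The errors are uniform, so this form survives averaging over the variables on which we conditioned. Dividing by $\Pr(E\,|\,\mathrm{past})\ge\eps^B$ completes the proof.
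\end{proof}

The dynamics away from the route thus affect how often the bursts occur, but not their limiting distribution. In the coordinates $(s,Y)$, the selection only restricts the domain and multiplies a Gaussian density by the known function $J/|\det\partial_\delta Y|$. We divide this function out. Let $\chi$ be a Lipschitz cutoff with values in $[0,1]$, equal to one on $[-r/8,r/8]$ and to zero outside $[-r/4,r/4]$. For each route, use the exit readings of the first $n$ bursts to set
\begin{equation}\label{eq:est}
\hat Mu=\frac{\sum W(\hat x_L)Y(\hat x_L)}{\Gamma_L\sum W(\hat x_L)},\qquad
W(x)=\chi(s)\,\chi(|Y(x)|)\,\frac{|\det\partial_\delta Y(x)|}{J(x)} .
\end{equation}
If all the weights vanish, use equal weights. The estimator does not require the value of $\sigma$.

\begin{theorem}\label{th:noise}
Take $d$ routes with independent sensitivity vectors, and $h=h_0/\sqrt{\log(1/\rho)}$. Fix $B>0$, $\eta\in(0,1/2)$ and $n\ge C\log(1/\eta)$. For every $\sigma\in[0,\eps]$, the following holds with probability at least $1-\eta$: if $n$ bursts along each route are recorded within $\eps^{-B}$ windows, then
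\begin{equation}\label{eq:main}
|\hat M-M|\le C\Big(\rho\,\eps\sqrt{\log(1/\rho)}+\sigma\sqrt{\frac{\log(1/\eta)}{n}}\Big).
\end{equation}
Conversely, for $\sigma>0$, any estimator based on $n$ exact independent samples from each of the $d$ densities $Q$ has, for some $M$, an error of at least $c\sigma/\sqrt n$ with probability at least $1/4$.
\end{theorem}

\begin{proof}
Outside an event of negligible probability, $|\xi_k|\le\sigma\ell$ in all the windows. If $\sigma<\eps/\ell^2$, the noise term in (\ref{eq:id}) is then $O(\eps/\ell)$. Each burst by itself gives $Mu$ with error $C\rho\eps/h$, and so does any weighted mean. We may therefore assume $\sigma\ge\eps/\ell^2$.

Consider one route, and let $Y_0=\Gamma_LMu$. Both $|Y_0|$ and $\tau$ are $O(h)$. Under the measure $WQ\,dx$, the variable $Y$ has density proportional to $\chi(|Y|)\exp(-|Y-Y_0|^2/2\tau^2)$. With brackets denoting averages over $Q$, it follows for small $h_0$ that
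\[
\langle W\rangle\ge c,\qquad |\langle W\,(Y-Y_0)\rangle|\le Ce^{-c/h^2}\le C\rho .
\]
By Lemma~\ref{lem:Y}, the density of $Y$ under $Q$ is at most $C$ times the Gaussian density with mean $Y_0$ and covariance $\tau^2I$. So $W(Y-Y_0)$ is sub-Gaussian with scale $C\tau$.

The probability that $E$ occurs in some window where $\Pr(E\,|\,\mathrm{past})<\eps^{B+1}$ is at most $\eps$. List the exit states of the occurrences of $E$ in the other windows. If the list ends, continue it with independent draws from $Q$. By Theorem~\ref{th:law}, each entry has, given the earlier ones, a distribution within $O(\eps^\beta)$ of $Q$. The first $n_1=\lceil 2n\max W/\langle W\rangle\rceil=O(n)$ entries can therefore be coupled to independent samples from $Q$, with failure probability $O(n\eps^\beta)$.

Apply Doob's inequality to the exponentials of the centered partial sums of these samples. With probability at least $1-\eta/(2d)$, for all $j\le n_1$,
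\[
\Big|\sum_{i\le j}W_i-j\langle W\rangle\Big|\le C\sqrt{n\log(1/\eta)},\qquad
\Big|\sum_{i\le j}W_i(Y_i-Y_0)\Big|\le Cn\rho+C\tau\sqrt{n\log(1/\eta)} .
\]
An occurrence of $E$ with $W(x_L)>0$ has $|x_L|\le r/2$ and, by (\ref{eq:size}), $|x_k|\le R/2$ throughout. It is recorded whatever the sensor errors are. Thus unrecorded entries have zero weight.

Since $n\ge C\log(1/\eta)$, the first bound gives $\sum_{i\le n_1}W_i\ge n\max W$. The $n$th recorded burst therefore has an index $j\in[n,n_1]$, and for this index $\sum_{i\le j}W_i\ge cn$. The functions $W$ and $WY$ are Lipschitz by Lemma~\ref{lem:Y}, so using the readings changes each sum by $O(n\rho)$. Hence
\[
|\Gamma_L|\,|(\hat M-M)u|\le C\rho+C\tau\sqrt{\log(1/\eta)/n}.
\]
Now $|\Gamma_L|\ge ch/\eps$ and $\tau\le C\sigma|\Gamma_L|$. Combining the $d$ routes gives (\ref{eq:main}).

For the converse we use Le Cam's two-point argument \cite{tsybakov}. Compare $M=0$ with a mismatch of norm $2c\sigma/\sqrt n$. The densities $Q$ form an exponential family with statistic $Y$ and natural parameter $Y_0/\tau^2$. Between the two parameter values the covariance of $Y$ is at most $C\tau^2$. The relative entropy per sample is therefore at most $C|Y_0|^2/\tau^2\le Cc^2/n$. For small $c$, Pinsker's inequality puts the two distributions of the data within $1/2$ in total variation. No estimator can then have error below $c\sigma/\sqrt n$ with probability above $3/4$ in both cases.
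\end{proof}

Finally, the required bursts can be obtained in polynomial time without any precise preparation of the state.

\begin{proposition}\label{prop:wait}
Let the units lie on the circle, and start each window from an independent, uniformly distributed state. There is a constant $B_0$ such that, for every $\sigma\in[0,\eps]$, each window records a burst with probability at least $\eps^{B_0}$. For $B>B_0$, the bursts required in Theorem~\ref{th:noise} then occur with probability tending to one as $\eps\to0$.
\end{proposition}

\begin{proof}
With probability at least $1/2$, all $|\xi_k|\le\eps\ell$ and $|\Gamma_L(Mu+\sum_kw_kP\xi_k)|\le Ch\le r/8$. For such noise, apply the converse part of Lemma~\ref{lem:id} with $\delta_{-2K}=0$ and $s^*=0$. It gives a solution with $x_{-2K}=O(\sqrt\eps)$, $|x_L|\le r/2$ and $|x_k|\le R/2$ throughout. Each step expands distances by at most a factor $C$. Every initial state within $cC^{-(2K+L)}$ of that of this solution therefore produces a recorded burst. Since $2K+L=O(\ell)$, the volume of this ball is at least a fixed power of $\eps$.
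\end{proof}

\section{Discussion}

We have shown that desynchronization bursts determine the size and sign of the mismatch, and separate comparable mismatch in different parameters. This removes the two restrictions noted at the end of Ref.~\cite{br}. The method works even for $N=2$, where a pattern known up to a factor carries no information. The linear approximation is replaced by the coordinates $Y$, the assumption of unbiased errors by the distribution (\ref{eq:Q}), and the search over the signs of the bursts by the known sign of $\Gamma_L$. No mixing or hyperbolicity of the whole attractor is assumed. When the noise dominates, we can take $\eps$ of order $\sigma$, and enough bursts then resolve a mismatch smaller than the noise by a factor of order $\rho\sqrt{\log(1/\rho)}$.

The connections need not be as accurate as the units. An error $O(\sqrt\eps)$ in $G$ that keeps its row sums zero adds to $e_k$ a term that is $O(\sqrt\eps)$ in $C^2$ and vanishes for $\delta=0$. This preserves Eq.~(\ref{eq:e}), and hence the error bounds.

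Several questions remain. Our results are asymptotic in $\eps$, and we have not evaluated the constants or tested the method numerically. The lower bounds concern the windows in Theorem~\ref{th:det} and the exit states in Theorem~\ref{th:noise}; we do not claim that the observation time is optimal. The waiting time is bounded only with restarts, since in an uninterrupted run it depends on how the network returns to synchrony. It would be useful to exploit a larger share of the bursts, and to extend the method to flows, to networks that are not all to all, and to noise that is not Gaussian.

\end{document}
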